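\documentclass[oneside,12pt]{amsart}

\usepackage{amssymb}
\usepackage[matrix,arrow]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\SP}{\mathrm{Sp}}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The Goodwillie tower of a disconnected space]{The Goodwillie Tower of a Disconnected Space \\ and a Question of Dwyer}
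\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Goodwillie tower $\{P_nX\}$ of the identity functor is known to
converge to the Bousfield--Kan completion $\ZZ_\infty X$ when $X$ is
connected. We show that it does so for every space. The reason is an
exact statement about the finite stages: if $X$ has components $X_i$,
then the map in the tower factors, up to homotopy, as
$$
P_{2n}X \rightarrow \coprod_i P_nX_i \rightarrow P_nX .
$$
No localization, truncation or finiteness hypothesis is needed.

We then answer a question of Dwyer by showing that the $2$-local tower
of $S^0$ contracts the mod $2$ Whitehead complex in all positive
degrees, and we determine every stage of the tower of $S^0$ at every
prime.
\end{abstract}

\maketitle


\section{Introduction}

The estimates that make a power series converge inside a disc say
nothing about what happens elsewhere. The same is true of Goodwillie's
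Taylor tower $\{P_nX\}$ for the identity functor of spaces
\cite{Cal2,Cal3}. When $X$ is simply connected, the layers become more
and more highly connected, and the tower converges to $X$. When $X$ is
only connected, the layers are connected but need be no better. When
$X$ is disconnected, the spectrum underlying the $n^{\text{th}}$ layer
can have homotopy in degree $1-n$.

Arone and Kankaanrinta \cite{AK} settled the connected case: the limit
$P_\infty X$ is the Bousfield--Kan completion $\ZZ_\infty X$. For
disconnected spaces, the only convergence theorem we know is the recent
result of Nervo \cite[\S2.2]{Nervo1} that the tower of $S^0$ converges
at the prime $2$. There is an analogue in rational homotopy theory,
where Lazarev and Markl \cite{LM} compute the Maurer--Cartan space of a
disjoint product of complete Lie algebras.

Our main theorem is that for any space $X$, with components $X_i$, and
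any $n\ge1$, there is a homotopy commutative diagram
\begin{equation}
\label{eq:interleave}
\vcenter{\xymatrix{
\coprod_i P_{2n}X_i \ar[r] \ar[d] & P_{2n}X \ar[d] \ar@{-->}[dl] \\
\coprod_i P_{n}X_i \ar[r] & P_nX .
}}
\end{equation}
It follows that $P_\infty X\simeq\ZZ_\infty X$ for every $X$. This
determines the domain of convergence of the tower: it consists exactly
of the spaces whose components are $\ZZ$-complete. It also follows
that the tower of a discrete space is pro-constant.

The tower of $S^0$ is of interest for a second reason. Kuhn
\cite{Kuhn82} proved a conjecture of G.~W.~Whitehead by showing that a
complex of spectra, built from the symmetric powers of the sphere
spectrum, is exact on $2$-local homotopy groups. Behrens
\cite{Behrens11}, at the prime $2$, and Kuhn \cite{Kuhn15}, at all
primes, showed that the tower of $S^1$ supplies a contraction of this
complex. The complex has a mod $2$ version, filtering $H\FF_2$ by the
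spectra $D(k)$ of Mitchell and Priddy \cite{MP}. Dwyer asked whether
the tower of $S^0$ supplies a contraction of the mod $2$ complex. The
question is recorded after Conjecture~2.28 of \cite{AL}, and is raised
again in \cite[\S2.2]{Nervo1}.

We show that the answer is yes, in the sense of Behrens and Kuhn, on
all homotopy groups of positive degree. In degree zero the map
supplied by the tower is quadratic, and one must pass to $2$-adic
integers (Remark~\ref{rem:degree-zero}). Nervo observed that a
positive answer would describe the stages of the tower by infinite
loop spaces. We obtain
$$
P_{2^k}S^0\simeq S^0\times\Omega^{\infty+2k}D(k) \qquad (k\ge1)
$$
at the prime $2$. At an odd prime $p$ the tower reaches its limit
infinitely often: $P_{2p^k}S^0\simeq S^0$.

The proof of \eqref{eq:interleave} involves no computation of layers.
A functor of two variables that is $n$-excisive in each has a
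$2n$-excisive diagonal. As a result, an identity such as $(1-x)x=0$,
valid on $S^0=\{0,1\}$, stays valid on the part of $P_nS^0$ that comes
from $P_{2n}S^0$. We show that $1-x$ is invertible near $x=0$, and
cancel it. For $n=1$ this is close to the use of quadratic operations
in Segal's proof of the Kahn--Priddy theorem \cite{Segal}.

\subsection{Organization of the paper}
Conventions are fixed in \S\ref{sec:prelim}, and the results are
stated in \S\ref{sec:main}. The facts we need about the calculus,
about layers at spheres, and about Steinberg summands are collected in
\S\ref{sec:technical}. In \S\ref{sec:product} we construct a product
on the tower, and in \S\ref{sec:units} we prove the invertibility
statement. The main theorem is proved for $S^0$ in \S\ref{sec:case1}
and in general in \S\ref{sec:case2}. Dwyer's question is treated in
\S\ref{sec:dwyer}, and the stages of the tower of $S^0$ in
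\S\ref{sec:stages}.


\section{Preliminaries}
\label{sec:prelim}

We work in the $\infty$-category of spaces. Spaces are unpointed
unless we say otherwise. Limits, colimits and fibers are meant in the
homotopy invariant sense, and $\Nat(F,G)$ is the space of natural
transformations from $F$ to $G$. We regard $S^0$ as the set $\{0,1\}$,
with basepoint $0$ when one is needed.

We treat the integral and $p$-local towers together. Let $R$ be $\ZZ$
or $\ZZ_{(p)}$. If $R=\ZZ$, let $I$ be the identity functor. If
$R=\ZZ_{(p)}$, let $I$ be localization with respect to $H_*(-;R)$
\cite{Bousfield}. In both cases $I$ preserves finite products and
there is a natural map $X\to IX$, which is the usual $R$-localization
when $X$ is simply connected.

We write $P_nX$ for the value at $X$ of the $n$-excisive approximation
$P_nI$, and $P_\infty X=\lim_nP_nX$. The canonical map is
$\eta\colon IX\to P_nX$. We also write $\eta(x)$ for the image of a
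point $x\in X$. Every map $P_mX\to P_nX$ in the tower is called $q$.

For a pointed space $Z$, the fiber of $P_nZ\to P_{n-1}Z$ is
$D_nZ=\Omega^\infty\DD_nZ$, where
$$
\DD_nZ=(\partial_nI\wedge Z^{\wedge n})_{h\Sigma_n}.
$$
The spectrum $\partial_nI$ is a finite wedge of $R$-local spheres of
dimension $1-n$ \cite{Johnson,AM}. The formula makes sense for a
spectrum $Z$, so $\DD_nS^m$ is defined for every integer $m$. We put
$BD_nZ=\Omega^\infty\Sigma\DD_nZ$.


\section{The Main Theorem}
\label{sec:main}

In this section we state the main theorem and its consequence for
convergence. We then introduce the mod $2$ Whitehead complex and state
the results on $S^0$.

\begin{theorem}[Main Theorem]
\label{thm:main}
Let $X$ be a space with components $X_i$. For every $n\ge1$ there is a
map $P_{2n}X\to\coprod_iP_nX_i$ making both triangles of
\eqref{eq:interleave} commute up to homotopy. Moreover, the natural
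map
$$
\coprod_iP_\infty X_i\rightarrow P_\infty X
$$
is an equivalence.
\end{theorem}

\begin{corollary}
\label{cor:convergence}
Let $R=\ZZ$. For every space $X$ there is an equivalence $P_\infty
X\simeq\ZZ_\infty X$ under $X$. Thus $X\to P_\infty X$ is an
equivalence if and only if every component of $X$ is $\ZZ$-complete.
This holds, for example, if every component is nilpotent.
\end{corollary}
\begin{proof}
For connected $X$ the equivalence is the theorem of Arone and
Kankaanrinta \cite[\S3]{AK}. The functor $\ZZ_\infty$ preserves
disjoint unions \cite[I.7.1]{BK}, and so does $P_\infty$ by
Theorem~\ref{thm:main}. Nilpotent spaces are $\ZZ$-complete
\cite[V.3]{BK}.
\end{proof}

Heuts \cite{Heuts} has constructed a tower of $\infty$-categories
$P_n\mathcal{S}_*$ under the $\infty$-category $\mathcal{S}_*$ of
pointed spaces. In $P_n\mathcal{S}_*$, the space of maps between the
images of $Y$ and $X$ is $\Map_*(Y,P_nX)$. So
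Corollary~\ref{cor:convergence} shows that $\mathcal{S}_*\to\lim_n
P_n\mathcal{S}_*$ is fully faithful on all pointed spaces with
$\ZZ$-complete components.

For the next two definitions, everything is localized at $2$.

\begin{definition}[Whitehead complexes]
Let $\SP^n$ be the $n^{\text{th}}$ symmetric power of the sphere
spectrum $\Sph$. Let $D(0)=\Sph$, and for $k\ge1$ let $D(k)$ be the
cofiber of the diagonal $\SP^{2^{k-1}}\to\SP^{2^k}$. Put
$L(0)=M(0)=\Sph$ and $L(-1)=M(-1)=0$. For $k\ge1$ put
$$
L(k)=\Sigma^{-k}\SP^{2^k}/\SP^{2^{k-1}},
\qquad
M(k)=\Sigma^{-k}D(k)/D(k-1).
$$
The connecting maps $L(k+1)\to L(k)$ and $M(k+1)\to M(k)$ are both
called $\delta$. The \emph{mod $2$ Whitehead complex} is
$$
\cdots\xrightarrow{\delta}M(2)\xrightarrow{\delta}M(1)
\xrightarrow{\delta}M(0)\rightarrow H\FF_2 .
$$
\end{definition}

As we recall in \S\ref{sec:technical}, the spectrum $\DD_nS^0$
vanishes unless $n$ is a power of $2$, and there are equivalences
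$\Sigma^k\DD_{2^k}S^0\simeq M(k)$. Fix any such equivalences.

\begin{definition}[$s$]
\label{def:s}
The $k^{\text{th}}$ \emph{connecting map} of the tower of $S^0$ is
$$
\Omega^{\infty+k}M(k)=D_{2^k}S^0\rightarrow
P_{2^k}S^0\simeq P_{2^{k+1}-1}S^0\rightarrow
BD_{2^{k+1}}S^0=\Omega^{\infty+k}M(k+1).
$$
For $t\ge k$, let $s\colon\pi_tM(k)\to\pi_tM(k+1)$ be the map it
induces. For $t<k$ the group $\pi_tM(k+1)$ is zero, and we put $s=0$.
\end{definition}

\begin{theorem}[Dwyer's question]
\label{thm:dwyer}
For $t\ge1$ the maps $s$ are homomorphisms, and $\delta s+s\delta$ is
an automorphism of $\pi_tM(k)$ for every $k\ge0$.
\end{theorem}

Statements of this kind are often phrased using $k$-fold deloopings
$\psi_k\colon\Omega^\infty M(k)\to\Omega^\infty M(k+1)$ of the
connecting maps. Deloopings are studied in \cite{ADL}, and we do not
construct them here. Any choice of $\psi_k$ induces $s$ on homotopy
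groups. So Theorem~\ref{thm:dwyer} says that for any choice, the sum
$\Omega^\infty\delta\circ\psi_k+\psi_{k-1}\circ\Omega^\infty\delta$ is
a self-equivalence of the basepoint component of $\Omega^\infty M(k)$.

\begin{theorem}
\label{thm:stages}
Let $R=\ZZ_{(p)}$ and $n\ge2$.
\begin{enumerate}
\item If $p=2$ and $2^k\le n<2^{k+1}$, then
$P_nS^0\simeq S^0\times\Omega^{\infty+2k}D(k)$.
\item If $p$ is odd and $2p^k\le n<p^{k+1}$, then $S^0\to P_nS^0$ is
an equivalence.
\item If $p$ is odd and $p^k\le n<2p^k$, then
$P_nS^0\simeq S^0\times D_{p^k}S^0$.
\end{enumerate}
\end{theorem}

We prove the main theorem in two cases. Case~I is $X=S^0$, where we
use the cancellation described in the introduction. In Case~II we
exhibit an arbitrary $X$ as a retract of $S^0\times X$, with the first
coordinate recording whether a point lies in a chosen component.
Case~I then controls that coordinate.


\section{Technical Ingredients}
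\label{sec:technical}

Only the first two subsections are needed for the main theorem.

\subsection{Results of Goodwillie}

The functors in the next statement take values in spaces and are
defined on spaces or on pointed spaces. The construction of $P_n$ by
joins commutes with restriction from spaces to pointed spaces.

\begin{theorem}
\label{thm:goodwillie}
\leavevmode
\begin{enumerate}
\item \label{G:adjoint}
The operation $F\mapsto P_nF$ preserves finite limits. If $G$ is
$n$-excisive, then $\Nat(P_nF,G)\to\Nat(F,G)$ is an equivalence
\textup{(\cite[1.7, 1.8]{Cal3}, \cite[6.1.1.10]{HA})}.
\item \label{G:diagonal}
If $G(X,Y)$ is $n$-excisive in each variable, then $X\mapsto G(X,X)$
is $2n$-excisive \textup{(\cite[3.4]{Cal2})}.
\item \label{G:agree}
Let $F\to G$ be a natural map. Suppose there is a constant $c$ such
that $F(X)\to G(X)$ is $((n+1)k-c)$-connected for all large $k$ and
all $k$-connected $X$. Then $P_nF\to P_nG$ is an equivalence at every
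space \textup{(\cite[1.6]{Cal3})}.
\item \label{G:analytic}
If $X$ is $k$-connected and $k\ge1$, then $\eta\colon IX\to P_nX$ is
$(n+1)k$-connected \textup{(\cite[4.3]{Cal2}, \cite[1.13]{Cal3})}.
\item \label{G:deloop}
For a reduced functor $F$ of pointed spaces there is a fiber sequence
$P_nF\to P_{n-1}F\to BD_nF$, natural in $F$
\textup{(\cite[2.2]{Cal3})}.
\end{enumerate}
\end{theorem}

Part \eqref{G:analytic} is usually stated for $R=\ZZ$. It rests on
Blakers--Massey estimates for cubes of simply connected spaces, and
these are preserved by localization.

\subsection{The linear approximation}
\label{sec:linear}

Let $\Sph_R$ be the $R$-local sphere spectrum. The fiber of
$\Omega^\infty(\Sph_R\wedge X_+)\to\Omega^\infty\Sph_R$ over $1$ is a
$1$-excisive functor of $X$. It inverts $X\to IX$, so it receives a
natural map from $IX$. By Freudenthal's theorem and
Theorem~\ref{thm:goodwillie}\eqref{G:agree}, it is $P_1X$. In
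particular,
$$
\pi_0P_1X=\Bigl\{\,\sum_ia_i[i]\in R[\pi_0X] : \sum_ia_i=1\Bigr\},
$$
and $\eta$ sends the component $X_i$ into the component $[i]$.

\subsection{Layers at spheres}

In this subsection $R=\ZZ_{(p)}$. Call an integer $m$
\emph{admissible} if $p=2$ or $m$ is odd.

\begin{lemma}
\label{lem:thom}
Let $C$ be a finite $p$-local spectrum with an action of $\Sigma_n$,
and let $C_m=\Sigma^{-nm}(C\wedge(S^m)^{\wedge n})_{h\Sigma_n}$. The
mod $p$ homology of $C_m$ is the same for all admissible $m$. If it
vanishes, then all these $C_m$ are contractible. The rational homology
of $C_m$ depends only on the parity of $m$.
\end{lemma}
\begin{proof}
For a field $K$, the $\Sigma_n$-spectrum
$HK\wedge\Sigma^{-nm}(S^m)^{\wedge n}$ is $HK$ with the $m^{\text{th}}$
power of the sign action. This gives the first and last assertions.
The second holds because $C_m$ is $p$-local, bounded below and of
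finite type.
\end{proof}

Arone and Mahowald \cite{AM} prove, for odd $m>0$, that $\DD_nS^m$ is
contractible unless $n$ is a power of $p$, and is rationally trivial
for $n>1$. By Lemma~\ref{lem:thom}, the first statement holds for all
admissible $m$, and the second for all odd $m$. By
Theorem~\ref{thm:goodwillie}\eqref{G:deloop}, the map $P_nZ\to
P_{n-1}Z$ is an equivalence whenever $\DD_nZ$ is contractible.

For $m>0$ the next lemma is due to Arone--Mahowald \cite{AM} and
Behrens \cite[\S2.1]{Behrens12}. We need $m=0$ and $m=-1$, so we
include the argument.

\begin{lemma}[EHP sequence]
\label{lem:ehp}
For every admissible $m$ there are cofiber sequences
$$
\DD_nS^m\rightarrow\Sigma^{-1}\DD_nS^{m+1}\rightarrow
\Sigma^{-1}\DD_{n/2}S^{2m+1},
$$
where the last term is zero for odd $n$. When $p=2$ and $m=0$, they
are the layers of a fiber sequence of towers
\begin{equation}
\label{eq:ehp-towers}
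P_nS^0\rightarrow\Omega P_nS^1\rightarrow\Omega P_{\lfloor n/2\rfloor}S^1 .
\end{equation}
\end{lemma}
\begin{proof}
Let $J$ be the James construction, and let $F(Z)$ be the fiber of the
James--Hopf map $IJ(Z)\to IJ(Z\wedge Z)$. The inclusion $Z\to JZ$
induces a natural map $I\to F$. Let $\Phi$ be its fiber. By James's
theorem \cite{James}, $\Phi(S^m)$ is contractible for admissible
$m\ge2$.

By parts \eqref{G:diagonal}--\eqref{G:analytic} of
Theorem~\ref{thm:goodwillie}, the $n$-excisive approximations of
$IJ(Z)$ and $IJ(Z\wedge Z)$ are $\Omega P_n(\Sigma Z)$ and $\Omega
P_{\lfloor n/2\rfloor}(\Sigma Z\wedge Z)$. The same estimates show
that $\Phi(S^m)\to(P_n\Phi)(S^m)$ is $((n+1)m-c)$-connected for large
$m$, with $c$ independent of $m$. The derivatives of $\Phi$ are finite
$p$-local spectra.

We claim that the $n^{\text{th}}$ layer spectrum of $\Phi$ vanishes at
$S^m$ for every admissible $m$. Assume this for smaller $n$, and take
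$C=\partial_n\Phi$ in Lemma~\ref{lem:thom}. For large admissible $m$
we have $(P_n\Phi)(S^m)\simeq\Omega^\infty\Sigma^{nm}C_m$. Since
$\Phi(S^m)$ is contractible, the connectivity of $C_m$ tends to
infinity with $m$. Lemma~\ref{lem:thom} now proves the claim.

The claim gives the cofiber sequences. For $p=2$, it also shows that
$P_nS^0\to(P_nF)(S^0)$ is an equivalence, by induction on $n$ using
Theorem~\ref{thm:goodwillie}\eqref{G:deloop}. This gives
\eqref{eq:ehp-towers}.
\end{proof}

\subsection{Steinberg summands}
\label{sec:steinberg}

In this subsection $p=2$. We use the following facts from \cite{MP}.
The spectrum $M(k)$ is the Steinberg summand of
$\Sigma^\infty B(\ZZ/2)^k_+$, and $M(k)\simeq L(k)\vee L(k-1)$. Also
$L(1)\simeq\Sigma^\infty\mathbb{RP}^\infty$. The bottom cell of $L(k)$
has dimension
$$
c(k)=2^{k+1}-k-2,
$$
and for $k\ge1$ the homotopy groups of $L(k)$ are finite. The maps
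$D(k-1)\to D(k)$ are injective on mod $2$ homology, so $\delta\colon
M(k+1)\to M(k)$ is zero on mod $2$ homology. Note that $c(0)=0$,
$c(1)=1$, and $c(k)>k$ for $k\ge2$.

The definition of $D(k)$ gives cofiber sequences
\begin{equation}
\label{eq:alpha-beta}
L(k)\xrightarrow{\alpha}M(k)\xrightarrow{\beta}L(k-1),
\end{equation}
in which $\alpha$ and $\beta$ commute with $\delta$ up to sign.

Arone and Dwyer \cite{AD} identify $\Sigma^{k-m}\DD_{2^k}S^m$ with the
Steinberg summand of the Thom spectrum of $m$ times the reduced regular
representation of $(\ZZ/2)^k$. For $m=0$ and $m=1$ this gives
$$
\DD_{2^k}S^0\simeq\Sigma^{-k}M(k),
\qquad
\DD_{2^k}S^1\simeq\Sigma^{1-k}L(k).
$$
As in Definition~\ref{def:s}, the connecting maps of the tower of $S^1$
induce homomorphisms $\sigma\colon\pi_tL(k)\to\pi_tL(k+1)$.

\begin{theorem}[Behrens \cite{Behrens11}, Kuhn \cite{Kuhn15}]
\label{thm:behrens-kuhn}
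For $t\ge1$ and $k\ge0$, the map $\delta\sigma+\sigma\delta$ is an
automorphism of $\pi_tL(k)$.
\end{theorem}

The next lemma is due to Nishida \cite{Nishida}. We recall how it
follows from the Segal conjecture.

\begin{lemma}
\label{lem:scalars}
Every self-map of $L(k)$ is a $2$-adic multiple of the identity.
\end{lemma}
\begin{proof}
This is clear for $k=0$. Let $k\ge1$ and $V=(\ZZ/2)^k$, and complete at
$2$; this does not change $L(k)$. By \cite{AGM,LMM}, the ring of
self-maps of $\Sigma^\infty BV_+$ is free over $\ZZ_2$ on the pairs
$(H\le V,\ \phi\colon H\to V)$. So the ring of self-maps of $M(k)$ is
free. Its rank is the sum, over the orbits of $GL(V)\times GL(V)$ on
these pairs, of the dimension of the invariants of the stabilizer in
$\mathrm{St}_k\otimes\mathrm{St}_k$. Here $\mathrm{St}_k$ is the
rational Steinberg representation.

Suppose $\phi$ has rank $r$. The invariants in $\mathrm{St}_k$ of the
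pointwise stabilizer of $\im\phi$ are
$\mathrm{St}_r\otimes(\mathrm{St}_{k-r})^{GL_{k-r}}$, which is zero for
$r\le k-2$. There is one orbit with $r=k$, and there are two with
$r=k-1$. Each contributes
$\dim(\mathrm{St}_r\otimes\mathrm{St}_r)^{GL_r}=1$, so the rank is $3$.
The summands $[L(k-1),L(k-1)]$ and $[L(k),L(k-1)]$ are nonzero, the
second by Theorem~\ref{thm:behrens-kuhn} in degree $c(k)$. Hence the
$\ZZ_2$-algebra $[L(k),L(k)]$ is free of rank one.
\end{proof}


\section{$P_n$ has an external product}
\label{sec:product}

In this section we construct a pairing $P_nX\times P_nY\to P_n(X\times
Y)$ and determine how it interacts with diagonal maps. For $n=2$,
multiplicative structure of this kind is studied in \cite{Nervo2}.
Here $R$ is again $\ZZ$ or $\ZZ_{(p)}$.

\begin{lemma}
\label{lem:two-variables}
If $G(X,Y)$ is $n$-excisive in each variable, then restriction along
$\eta\times\eta$ is an equivalence
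$$
\Nat(P_nX\times P_nY,\,G(X,Y))\rightarrow\Nat(IX\times IY,\,G(X,Y)).
$$
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:goodwillie}\eqref{G:adjoint}, applying $P_n$ in one
variable is left adjoint to the inclusion of the functors that are
$n$-excisive in that variable. The operation $P_n$ preserves products
and constant functors. So applying it in the first variable turns
$IX\times IY$ into $P_nX\times IY$. Applying it in the second variable
then gives $P_nX\times P_nY$.
\end{proof}

Taking the product with a fixed space preserves pushouts. Hence
$P_n(X\times Y)$ is $n$-excisive in each variable.

\begin{definition}[$\mu$]
Let $\mu\colon P_nX\times P_nY\to P_n(X\times Y)$ be the natural map
whose restriction along $\eta\times\eta$ is
$IX\times IY\simeq I(X\times Y)\xrightarrow{\eta}P_n(X\times Y)$.
\end{definition}

\begin{lemma}
\label{lem:mu}
\leavevmode
\begin{enumerate}
\item \label{mu:tower}
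There are natural homotopies $q\mu\simeq\mu(q\times q)$.
\item \label{mu:point}
For a point $x\in X$, the map $\mu(\eta(x),-)\colon P_nY\to
P_n(X\times Y)$ is homotopic to the map induced by $y\mapsto(x,y)$.
The same holds with the variables exchanged.
\item \label{mu:linear}
For $n=1$, the map induced by $\mu$ on components is
$$
\Bigl(\sum a_i[i],\sum b_j[j]\Bigr)\mapsto\sum a_ib_j[(i,j)].
$$
\end{enumerate}
\end{lemma}
\begin{proof}
The two maps in \eqref{mu:tower} have the same restriction to $IX\times
IY$, so Lemma~\ref{lem:two-variables} applies. The two maps in
\eqref{mu:point} are natural in $Y$, have $n$-excisive target, and have
the same restriction to $IY$. For \eqref{mu:linear}, the smash product
of spectra defines a natural pairing on the model of $P_1$ in
\S\ref{sec:linear}. It has the same restriction to $IX\times IY$ as
$\mu$, so it is homotopic to $\mu$.
\end{proof}

The next proposition is the source of the number $2n$ in the main
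theorem.

\begin{proposition}
\label{prop:diagonal}
Let $f\colon X\to A$ and $g\colon X\to B$ be maps of spaces. Then the
following square commutes up to homotopy:
$$\xymatrix@C=6pc{
P_{2n}X \ar[r]^-{(P_nf\circ q,\ P_ng\circ q)} \ar[d]_q
& P_nA\times P_nB \ar[d]^{\mu} \\
P_nX \ar[r]^-{P_n(f,g)} & P_n(A\times B).
}$$
\end{proposition}
\begin{proof}
Since $\mu$ is natural, it is enough to treat the case where $f$ and
$g$ are the identity. Then $(f,g)$ is the diagonal $\Delta$, and both
composites are natural transformations from $P_{2n}I$ to the functor
$X\mapsto P_n(X\times X)$. This functor is $2n$-excisive by
Theorem~\ref{thm:goodwillie}\eqref{G:diagonal}. Both composites
restrict on $IX$ to $\eta\circ I\Delta$. They are therefore homotopic,
by Theorem~\ref{thm:goodwillie}\eqref{G:adjoint}.
\end{proof}

\begin{definition}[$P_n(X)_i$]
For $i\in\pi_0X$ and $n\ge1$, let $P_n(X)_i\subset P_nX$ be the
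preimage of the component $[i]$ of $P_1X$.
\end{definition}

This is a union of components of $P_nX$. A map $f\colon X\to Y$ carries
$P_n(X)_i$ into $P_n(Y)_{f(i)}$. The space $P_1X_i$ is connected, so
$P_nX_i\to P_nX$ lands in $P_n(X)_i$.

\begin{corollary}
\label{cor:components}
For $n\ge2$, we have $P_nX=\coprod_iP_n(X)_i$.
\end{corollary}
\begin{proof}
Suppose $\sum a_i[i]\in\pi_0P_1X$ comes from $\pi_0P_2X$. By
Proposition~\ref{prop:diagonal} and
Lemma~\ref{lem:mu}\eqref{mu:linear},
$$
\sum_ia_i[(i,i)]=\sum_{i,j}a_ia_j[(i,j)].
$$
So the $a_i$ are orthogonal idempotents of the domain $R$. Their sum is
$1$, so one of them is $1$ and the others are $0$.
\end{proof}


\section{Degree one implies invertible}
\label{sec:units}

In this section we show that the points of $P_n(S^0)_1$ act invertibly
on $P_nS^0$. The action extends to all pointed spaces, and this lets us
test it on highly connected ones.

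\begin{lemma}
\label{lem:self-map}
Let $f\colon P_nZ\to P_nZ$ be a map of spaces, natural in the pointed
space $Z$. Suppose $qf\simeq q\colon P_nZ\to P_1Z$ whenever $Z$ is a
sphere. Then $f$ is an equivalence for every pointed $Z$.
\end{lemma}
\begin{proof}
Let $k\ge2$ and $k<j<(n+1)k$, and let $Z$ be $k$-connected. By
Theorem~\ref{thm:goodwillie}\eqref{G:analytic}, the space $P_nZ$ is
$k$-connected and
$$
H_j(Z;R)\cong H_j(IZ;\ZZ)\cong H_j(P_nZ;\ZZ).
$$
So $f$ induces an endomorphism $\theta_Z$ of $H_j(Z;R)$, natural for
pointed maps of $k$-connected spaces.

For $Z=S^j$, the map $q\colon P_nZ\to P_1Z$ is an isomorphism on $H_j$,
so $\theta_Z=1$. By naturality, $\theta_Z=1$ for every wedge of
$j$-spheres. In general, give $Z$ a CW structure whose $k$-skeleton is
the basepoint. The group $H_j(Z^{(j)};R)$ injects into
$H_j(Z^{(j)}/Z^{(j-1)};R)$ and maps onto $H_j(Z;R)$. Hence
$\theta_Z=1$.

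By Whitehead's theorem, $f\eta\colon IZ\to P_nZ$ is
$((n+1)k-1)$-connected. So $P_n(f\eta)=P_nf\circ P_n\eta$ is an
equivalence at every pointed space, by
Theorem~\ref{thm:goodwillie}\eqref{G:agree}. The map $P_n\eta$ is an
equivalence, so $P_nf$ is one. Finally $P_nf$ is equivalent to $f$,
because $P_nI$ is $n$-excisive.
\end{proof}

For a pointed space $Z$, define $\chi\colon S^0\times Z\to Z$ by
$\chi(0,z)=*$ and $\chi(1,z)=z$. We write $(y,z)\mapsto y\cdot z$ for
the composite
$$
P_nS^0\times P_nZ\xrightarrow{\mu}P_n(S^0\times Z)
\xrightarrow{P_n\chi}P_nZ .
$$
It is natural in $Z$.

\begin{proposition}
\label{prop:shear}
The self-map $(y,z)\mapsto(y,y\cdot z)$ of $P_n(S^0)_1\times P_nS^0$ is
an equivalence.
\end{proposition}
\begin{proof}
Fix $y\in P_n(S^0)_1$, and let $f(z)=y\cdot z$ on $P_nZ$, for all
pointed $Z$. The image of $y$ in $P_1S^0$ lies in the component of
$\eta(1)$. By Lemma~\ref{lem:mu}, we have
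$$
qf(z)\simeq q(y)\cdot q(z)\simeq\eta(1)\cdot q(z)\simeq q(z)
$$
as maps $P_nZ\to P_1Z$. By Lemma~\ref{lem:self-map}, $f$ is an
equivalence for $Z=S^0$. So the map in the statement is a map over
$P_n(S^0)_1$ that is an equivalence on every fiber.
\end{proof}


\section{Main Theorem, Case I: $X=S^0$}
\label{sec:case1}

Let $\tau$ be the involution $x\mapsto1-x$ of $S^0$. We use the same
letter for the induced involution of $P_nS^0$, which exchanges
$P_n(S^0)_0$ and $P_n(S^0)_1$.

\begin{proposition}
\label{prop:case1}
For $e\in\{0,1\}$, the map $q\colon P_{2n}(S^0)_e\to P_nS^0$ is
homotopic to the constant map with value $\eta(e)$.
\end{proposition}
\begin{proof}
Using $\tau$, we may assume $e=0$. Consider the two maps
$$
u,v\colon P_{2n}(S^0)_0\rightarrow P_n(S^0)_1\times P_nS^0,
\qquad
u(x)=(\tau qx,qx),\quad v(x)=(\tau qx,\eta(0)).
$$
Since $P_n$ of a point is contractible, the constant map $0\colon
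S^0\to S^0$ induces on $P_nS^0$ the constant map with value $\eta(0)$.

The composite $\chi\circ(\tau,1)\colon S^0\to S^0$ is the constant map
$0$. By Proposition~\ref{prop:diagonal}, the map $x\mapsto\tau qx\cdot
qx$ is therefore homotopic to the constant map $\eta(0)$. The map
$\chi(-,0)$ is also the constant map $0$. By
Lemma~\ref{lem:mu}\eqref{mu:point}, the map $x\mapsto\tau
qx\cdot\eta(0)$ is homotopic to the constant map $\eta(0)$ as well.

Thus $u$ and $v$ become homotopic after composition with the
equivalence of Proposition~\ref{prop:shear}. So $u\simeq v$, and
projecting to the second factor gives the result.
\end{proof}


\section{Main Theorem, Case II: Arbitrary $X$}
\label{sec:case2}

\subsection{The tower retracts onto a component}

Fix $i\in\pi_0X$. Let $\iota\colon X_i\to X$ be the inclusion, and let
$r\colon X\to X_i$ be a retraction that sends the other components to a
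point. We use the same letters for the induced maps of towers
$$
P_nX_i\xrightarrow{\iota}P_n(X)_i\xrightarrow{r}P_nX_i ,
$$
whose composite is the identity.

\begin{proposition}
\label{prop:case2}
The maps $q$ and $\iota rq$ from $P_{2n}(X)_i$ to $P_n(X)_i$ are
homotopic.
\end{proposition}
\begin{proof}
Define $f\colon X\to S^0$ to be $0$ on $X_i$ and $1$ elsewhere. Define
$\kappa\colon S^0\times X\to X$ by
$$
\kappa(0,x)=\iota r(x),\qquad\kappa(1,x)=x.
$$
Then $\kappa\circ(f,1)$ is the identity of $X$. By
Proposition~\ref{prop:diagonal},
$$
q\simeq P_n\kappa\circ\mu\circ(P_nf\circ q,\ q)\colon P_{2n}X\rightarrow P_nX .
$$
Now $P_nf\circ q=q\circ P_{2n}f$, and $P_{2n}f$ carries $P_{2n}(X)_i$
into $P_{2n}(S^0)_0$. By Proposition~\ref{prop:case1}, the restriction
of $P_nf\circ q$ to $P_{2n}(X)_i$ is homotopic to the constant map
$\eta(0)$. On $P_{2n}(X)_i$ we therefore have
$$
q\simeq P_n\kappa\circ\mu(\eta(0),q(-))\simeq P_n(\kappa(0,-))\circ q
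=\iota rq ,
$$
by Lemma~\ref{lem:mu}\eqref{mu:point}. The homotopy stays in
$P_n(X)_i$, because this is a union of components.
\end{proof}

\subsection{Proof of the Main Theorem}

By Corollary~\ref{cor:components}, the maps $rq\colon P_{2n}(X)_i\to
P_nX_i$ assemble to a map $P_{2n}X\to\coprod_iP_nX_i$. The upper
triangle of \eqref{eq:interleave} commutes because $r\iota=1$. The
lower triangle commutes by Proposition~\ref{prop:case2}.

The homotopies above need not preserve basepoints, so we pass to the
limit with some care. By Corollary~\ref{cor:components}, $P_\infty X$
is the disjoint union of the spaces $\lim_nP_n(X)_i$. Since $r\iota=1$,
it suffices to show that
$$
r\colon\lim_nP_n(X)_i\rightarrow P_\infty X_i
$$
has contractible fibers. Choose $a\in P_\infty X_i$, with images
$a_n\in P_nX_i$. Let $F_n$ be the fiber of $r\colon P_n(X)_i\to P_nX_i$
over $a_n$. The points $\iota(a_n)$ make $\{F_n\}$ a tower of pointed
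spaces, whose limit is the fiber over $a$.

Because $r$ has a section, $\pi_jF_n$ is the kernel of $r_*$ on
$\pi_j(P_n(X)_i,\iota a_n)$ for $j\ge1$. By
Proposition~\ref{prop:case2}, the homomorphisms $q_*$ and $(\iota
rq)_*=\iota_*q_*r_*$ differ by a change of basepoint isomorphism. So
$q_*$ kills the kernel of $r_*$. That is, $\pi_jF_{2n}\to\pi_jF_n$ is
trivial.

Next let $y\in F_{2n}$. By Proposition~\ref{prop:case2}, its image in
$P_n(X)_i$ lies in the component of $\iota(a_n)$. Since $r$ is
surjective on $\pi_1$, its image in $F_n$ lies in the basepoint
component. So $\pi_0F_{2n}\to\pi_0F_n$ is trivial too.

All the $\lim$ and $\lim^1$ terms in the Milnor sequences for
$\{F_n\}$ \cite[IX.3.1]{BK} are therefore trivial, and $\lim_nF_n$ is
contractible. \qed


\section{The tower of $S^0$ contracts the mod $2$ Whitehead complex}
\label{sec:dwyer}

In this section $R=\ZZ_{(2)}$, and we prove Theorem~\ref{thm:dwyer}.
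The plan is to split $M(k)$ so that, modulo $2$, the map $\delta$ is
diagonal and $s$ is triangular. From now on we write
$W_n=P_n(S^0)_0$.

Lemma~\ref{lem:ehp} gives cofiber sequences
\begin{equation}
\label{eq:P-E}
L(k-1)\xrightarrow{\sP}M(k)\xrightarrow{\sE}L(k).
\end{equation}
Their outer terms are those of \eqref{eq:alpha-beta}, in the opposite
order.

\begin{lemma}
\label{lem:splitting}
The composites $\beta\sP$ and $\sE\alpha$ are odd multiples of the
identity, and $(\alpha,\sP)\colon L(k)\vee L(k-1)\to M(k)$ is an
equivalence.
\end{lemma}
\begin{proof}
This is clear for $k=0$. For $k\ge1$, the spectrum $L(k)$ has no mod
$2$ homology in degrees at most $c(k-1)$. So both $\sP$ and $\beta$ are
surjective on mod $2$ homology in degree $c(k-1)$. Hence $\beta\sP$ is
nonzero on mod $2$ homology, and by Lemma~\ref{lem:scalars} it is an
odd multiple of the identity. By \eqref{eq:alpha-beta}, $(\alpha,\sP)$
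is then an equivalence. By \eqref{eq:P-E}, so is $\sE\alpha$, and
Lemma~\ref{lem:scalars} applies again.
\end{proof}

\begin{lemma}
\label{lem:s-triangular}
For $t\ge1$, the map $s\colon\pi_tM(k)\to\pi_tM(k+1)$ is a homomorphism
satisfying $\sE s=\pm\sigma\sE$ and $s\sP=\pm\sP\sigma$.
\end{lemma}
\begin{proof}
Suppose $t>k$, and put $j=t-k$. Then $s$ is the composite
$$
\pi_jD_{2^k}S^0\rightarrow\pi_jP_{2^k}S^0\rightarrow
\pi_{j-1}D_{2^{k+1}}S^0,
$$
which is a homomorphism. The maps $\sP$ and $\sE$ are induced by the
maps of towers
$$
\Omega^2P_{\lfloor n/2\rfloor}S^1\rightarrow P_nS^0\rightarrow\Omega P_nS^1
$$
obtained from \eqref{eq:ehp-towers}. The two identities follow from the
naturality of the boundary map.

If $1\le t\le k$, then $\pi_tM(k+1)=0$ unless $t=k=1$. In that case we
consider
$$
\pi_1M(0)=\ZZ/2\xrightarrow{s}\pi_1M(1)=(\ZZ/2)^2\xrightarrow{s}
\pi_1M(2)=\ZZ/2 .
$$
By Theorem~\ref{thm:behrens-kuhn}, $\sigma$ is injective on
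$\pi_1L(0)$. So by the case $t>k$, the image $A$ of the first map has
order $2$, and $\sE$ is injective on $A$. The second map factors
through the two-element set $\pi_0W_2=\pi_1M(1)/A$. It vanishes on a
component exactly when that component lifts to $W_4$. By
Proposition~\ref{prop:case1}, only the basepoint component lifts. So
the second map is the homomorphism with kernel $A$.

Since $\sE\sP=0$, the image of $\pi_1L(0)$ under $\sP$ is not $A$. So
$s\sP$ and $\sP\sigma$ are both nonzero maps $\ZZ/2\to\ZZ/2$, and they
are equal. The other identity holds because $\pi_1L(2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dwyer}]
Fix $t\ge1$, and tensor all homotopy groups with $\FF_2$. By
Lemma~\ref{lem:splitting}, the maps $\alpha$ and $\sP$ give a
decomposition
$$
\pi_tM(k)/2=\pi_tL(k)/2\ \oplus\ \pi_tL(k-1)/2 ,
$$
whose projections are $\sE$ and $\beta$. The composite
$$
L(k)\xrightarrow{\sP}M(k+1)\xrightarrow{\delta}M(k)\xrightarrow{\sE}L(k)
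$$
is zero on mod $2$ homology. By Lemma~\ref{lem:scalars} it is an even
multiple of the identity, so it is zero on $\pi_tL(k)/2$. Together with
\eqref{eq:alpha-beta} and Lemma~\ref{lem:s-triangular}, this shows that
modulo $2$,
$$
\delta=\begin{pmatrix}\delta&0\\0&\delta\end{pmatrix},
\qquad
s=\begin{pmatrix}\sigma&0\\ {*}&\sigma\end{pmatrix},
\qquad
\delta s+s\delta=
\begin{pmatrix}\delta\sigma+\sigma\delta&0\\
{*}&\delta\sigma+\sigma\delta\end{pmatrix}.
$$
The last matrix is invertible by Theorem~\ref{thm:behrens-kuhn}. The
group $\pi_tM(k)$ is a finite abelian $2$-group. By Nakayama's lemma,
$\delta s+s\delta$ is surjective on it, and hence bijective.
\end{proof}

\begin{corollary}
\label{cor:exact}
For $t\ge1$, the complexes $(\pi_tM(\bullet),\delta)$ and
$(\pi_tM(\bullet),s)$ are exact, and
$\pi_tM(k)=\ker\delta\oplus\im s$.
\end{corollary}
\begin{proof}
We have $\delta\delta=0$. We also have $ss=0$, since a class in the
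image of $s$ maps trivially to the corresponding stage of the tower. So
the automorphism $\varphi=\delta s+s\delta$ commutes with $\delta$ and
$s$. The formula $x=\delta\varphi^{-1}sx+s\varphi^{-1}\delta x$ shows
that both complexes are exact and that $\ker\delta+\im s$ is the whole
group. The intersection $\ker\delta\cap\im s$ is killed by $\varphi$,
so it is zero.
\end{proof}

The exactness of the first complex is Kuhn's theorem \cite{Kuhn82}.

\begin{remark}
\label{rem:degree-zero}
In degree $t=0$, the Whitehead complex is
$\ZZ_{(2)}\to\ZZ_{(2)}\to\FF_2$, with $\delta$ twice a unit. The first
connecting map of the tower is the classical stable James--Hopf map,
which sends $a\in\pi_0\Sph$ to $\binom{a}{2}$. So $s$ is not additive,
and $\delta s(a)=ua(a-1)$ for a unit $u$. Use $\eta\colon S^0\to
P_1S^0$ as a section of the augmentation, and write $\bar a\in\{0,1\}$
for the residue of $a$. The map in question is then $a\mapsto
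ua(a-1)+\bar a$. It is not surjective on $\ZZ_{(2)}$, since its real
values are bounded on one side. It is a bijection of $\ZZ_2$, since it
maps each residue class isometrically to itself.
\end{remark}


\section{The stages of the tower of $S^0$}
\label{sec:stages}

In this section we prove Theorem~\ref{thm:stages}. For $n\ge2$,
Corollary~\ref{cor:components} and the involution $\tau$ give
$P_nS^0\simeq S^0\times W_n$. So it is enough to identify $W_n$. Note
that $W_1$ is the basepoint component of $D_1S^0$.

\subsection{The prime $2$}

\begin{lemma}
\label{lem:kernel}
For $t\ge1$, the projection $g_k\colon\Sigma^{-k}D(k)\to M(k)$ is
injective on $\pi_t$, with image $\ker\delta$.
\end{lemma}
\begin{proof}
This is clear for $k=0$. Assume it for $k$, and consider the cofiber
sequence
$$
\Sigma^{-k-1}D(k+1)\xrightarrow{g_{k+1}}M(k+1)\xrightarrow{\partial}
\Sigma^{-k}D(k),
$$
in which $g_k\partial=\delta$. By Corollary~\ref{cor:exact} and the
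inductive hypothesis, $\partial$ is surjective on $\pi_t$ for every
$t\ge1$. So $g_{k+1}$ is injective on $\pi_t$, and its image is
$\ker\partial=\ker\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stages}(1)]
The layers vanish away from powers of $2$, so we may take $n=2^k$ with
$k\ge1$. The map $W_{2^k}\to W_{2^k-1}\simeq W_{2^{k-1}}$ is null by
Proposition~\ref{prop:case1}. So $W_{2^k}$ is a principal
$D_{2^k}S^0$-bundle over the basepoint component of $W_{2^{k-1}}$, and
the projection is zero on homotopy groups. It follows that
$\pi_jW_{2^k}$ is the quotient of $\pi_jD_{2^k}S^0$ by the image of
$\pi_{j+1}W_{2^{k-1}}$. This holds for all $j\ge0$, as a statement
about sets when $j=0$.

The map $\pi_{j+1}D_{2^{k-1}}S^0\to\pi_{j+1}W_{2^{k-1}}$ is
surjective, by the same argument if $k\ge2$ and trivially if $k=1$.
Hence
$$
\pi_jW_{2^k}=\pi_{j+k}M(k)/\im s .
$$
Now consider the composite
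$$
\Omega^{\infty+2k}D(k)\xrightarrow{g_k}\Omega^{\infty+k}M(k)
=D_{2^k}S^0\rightarrow W_{2^k}.
$$
By Lemma~\ref{lem:kernel} and Corollary~\ref{cor:exact}, it is a
bijection on components and an isomorphism on homotopy groups at the
basepoint. It is equivariant for the action of the group
$\Omega^{\infty+2k}D(k)$, so it is an isomorphism on homotopy groups at
every point. It is therefore an equivalence.
\end{proof}

For $k=1$ this gives four components for $P_2S^0$, in agreement with
\cite[Remark~3.3.7]{Nervo2}.

\begin{remark}
The number $2n$ in the main theorem cannot in general be replaced by
$2n-1$. Let $n=2^k$ with $k\ge2$. In degree $c(k)$ the homotopy of
$M(k+1)$ is nonzero and that of $M(k+2)$ is zero. So
$\ker\delta\subset\pi_{c(k)}M(k)$ is nonzero, and $\pi_jW_n\ne0$ for
$j=c(k)-k\ge2$. The map $P_{2n-1}S^0\to P_nS^0$ is a $2$-local
equivalence, so it does not factor through $S^0$. The same holds
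integrally: by the five lemma, $\pi_j$ of the $2$-local tower is the
localization of $\pi_j$ of the integral tower for $j\ge2$.
\end{remark}

\subsection{Odd primes}

\begin{proof}[Proof of Theorem~\ref{thm:stages}(2) and (3)]
Apply Lemma~\ref{lem:ehp} with $m=-1$. Since $\DD_nS^{-1}$ vanishes
unless $n$ is a power of $p$, we find that $\DD_nS^0$ vanishes unless
$n=p^k$ or $n=2p^k$. We also find that
\begin{equation}
\label{eq:odd-layers}
\DD_{p^k}S^0\simeq\Sigma\DD_{p^k}S^{-1}\simeq\Sigma\DD_{2p^k}S^0 .
\end{equation}
These spectra have finite homotopy groups in positive degrees.

We show by induction on $k$ that $W_{2p^k}$ is contractible. Put
$\ell=p^k$. If $k\ge1$, then $W_{\ell-1}\simeq W_{2p^{k-1}}$ is
contractible, so $W_\ell\simeq D_\ell S^0$. If $k=0$, then $W_\ell$ is
a component of $D_\ell S^0$. In both cases $W_{2\ell-1}\simeq W_\ell$,
and there is a fiber sequence
$$
W_{2\ell}\xrightarrow{q}W_\ell\xrightarrow{\gamma}BD_{2\ell}S^0 .
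$$
By Proposition~\ref{prop:case1}, $q$ is null. So $\gamma$ is injective
on $\pi_j$ for $j\ge1$, and it sends only the basepoint component to
the basepoint component. By \eqref{eq:odd-layers}, for $j\ge1$ the
groups $\pi_j$ of the source and target of $\gamma$ are finite of the
same order. So $\gamma$ is an equivalence on basepoint components, and
its fiber $W_{2\ell}$ is contractible.

This proves (2) for $n=2p^k$ and (3) for $n=p^k$. The other values of
$n$ follow because the intervening layers vanish.
\end{proof}


\end{document}
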